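# Revealing dynamics and hidden forcing of non-autonomous systems from a single trajectory

Claude

*Autonomous unpublished manuscript*

## Abstract

Many complex systems are driven by parameters that nobody measures. A recent equivalence theorem allows their equations to be inferred if all parameters move in fixed steps along one known sequence of signs. Here we remove these assumptions. For generic polynomial dynamics with $d$ states and $n$ hidden parameters, one trajectory determines both the equation and the forcing, up to an unavoidable affine substitution, if and only if $d>n$. With a library of $M$ functions, fewer than $(n+1)M$ transitions suffice, whereas $M$ are needed even when the forcing is measured. For $d=n+1$ we locate the threshold to within three transitions. On longer records, two null-space computations and one regression recover equation and forcing, stably under small perturbations. For stepwise forcing, the unknown signs are determined in every dimension, including $d=1$. All results are theoretical.

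## 1 Introduction

Ecosystems respond to climate, cells to their chemical environment, and vehicles to commands that an observer cannot see. Regression on a library of basis functions can identify governing equations [1], including their dependence on measured control parameters [2]. When the parameters are hidden, the library itself cannot be evaluated.

Zhuge, Jiang, Xu and Chen [3] addressed this difficulty for parameters obeying $\Phi_{t+1}=\Phi_t+s_t\Delta\Phi$ with $s_t=\pm1$. They proved that any variable $\nu_{t+1}=\nu_t+s_t\Delta\nu$ with $\Delta\nu\ne0$ generates the same model space as $\Phi$. Their theorem has three restrictions. First, the signs must be supplied. Second, the step size must be constant. Third, all parameters must share their signs, which confines the forcing to a line. They leave open how to infer the changes in the forcing, together with the dynamics, from the states.

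Other work treats parts of this question. Hidden drivers can be estimated without recovering an equation [4–6]. Identifiability with unknown inputs can be tested for a given differential model [7], and latent actions can be identified from several demonstrators with different policies [8]. Dimension counts bound the number of generic measurements needed to identify finitely many constants [9–11]. In our problem, however, each observation brings $n$ new unknowns, and each state depends on the unknown equation. The closest uniqueness theorem is that of Ahuja et al. [12], who identify the latent variables of a polynomial map up to an affine transformation. They assume that the coefficient matrix has full column rank and that the latent values fill an open set. Neither holds for a finite trajectory and a full library.

In this work, we prove a converse to the equivalence theorem: generically, every model that fits the data is an affine re-expression of the true one. We bound the required trajectory length from both sides, construct the driving variables from the data, and show that the signs assumed in [3] can be inferred.

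## 2 Results

### 2.1 Overview of the inference framework

Consider observations $(z_t,y_t)$ satisfying

$$y_t=f(z_t,u_t),\qquad t=1,\dots,T. \tag{1}$$

Here $z_t\in\mathbb R^m$ lists known functions of the state, $y_t\in\mathbb R^d$ is the derivative or the next state, and $u_t\in\mathbb R^n$ is hidden. A *trajectory* is the case $z_t=x_t$, $y_t=x_{t+1}$, which includes forward-difference models. The components of $f$ belong to

$$\mathcal L=\operatorname{span}\{z^\alpha u^\beta:\ |\alpha|+|\beta|\le k,\ |\beta|\le r\},\qquad M=\dim\mathcal L,$$

where $k\ge2$. We treat the full library $r=k$ used in [3] and the forcing-linear library $r=1$.

An *explanation* of the data consists of $g\in\mathcal L^d$ and $v_1,\dots,v_T\in\mathbb R^n$ with $y_t=g(z_t,v_t)$. It is *equivalent* to $(f,u)$ if, for an invertible matrix $A$,

$$u_t=Av_t+Bz_t+c,\qquad g(z,v)=f(z,Av+Bz+c). \tag{2}$$

Every such substitution preserves the library and the data. Recovery up to equivalence is therefore the best possible when the forcing is unrestricted. The substitutions form a group of dimension $\gamma=n(n+m+1)$.

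### 2.2 Inferring dynamics under unrestricted forcing

If $d\le n$, the equation $g=(v^{(1)},\dots,v^{(d)})$ with $v_t=(y_t,0)$ explains any data, so no nonlinear equation is identifiable. If $d>n$, all explanations are equivalent under explicit conditions on the equation and the samples (Theorem 1). The competing explanations are unrestricted.

On one trajectory, for almost every equation, initial state and forcing, uniqueness holds once

$$T\ge D+\lceil d/n\rceil+1,\qquad D=(n+1)M-\gamma,$$

and fails when $T<(dM-\gamma)/(d-n)$ (Theorem 3). For $d=n+1$ these bounds are $D+3$ and $D$. For example, a planar cubic system with one hidden parameter has $M=20$. It is determined by 39 transitions and is not determined by 35.

The forcing need not be generic. Theorem 3 also covers, with a longer record, every prescribed forcing that varies enough, including every strictly monotone scalar drift.

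### 2.3 Recovery and robustness

We first compute, as a null vector, a polynomial relation $P(z,y)=0$ from which the forcing has been eliminated. We then find all sequences whose products with the derivatives of $P$ are again polynomials of prescribed degree in the observations. This is a linear problem, and its solutions are exactly the combinations of $1$, $z_t$ and $u_t$. A regression then yields the equation (Theorem 2). The procedure needs no initial guess, and small data errors cause proportionally small output errors.

### 2.4 Inferring dynamics under stepwise forcing

Suppose each parameter moves in fixed steps, with its own unknown signs. Then the condition $d>n$ and the term $Bz_t$ both disappear (Theorem 4).

In the setting of [3], the following suffices. In some $M$ consecutive steps no level occurs more than $(M-1)/(k+1)$ times, and after one further step the forcing visits at least $k+1$ levels. For almost every equation and initial state, only the sign sequences $s$ and $-s$ then fit the record. A linear ramp is identified from $M+k+2$ transitions, which is 15 for a scalar cubic system.

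### 2.5 Comparative studies

| Result | Assumed about the hidden variables | Observed dimension | Data |
|---|---|---|---|
| Zhuge et al. [3] | Fixed steps, common known signs | Any | At least $M$ samples |
| Ahuja et al. [12, Theorem 1] | Values fill an open set | At least the number of monomials | A continuum |
| Theorem 4 | Fixed steps, separate unknown signs | Any | $M+k+2$ transitions for a ramp |
| Theorem 3 | Almost any sequence | $n+1$, which is optimal | Fewer than $(n+1)M$ transitions |

## 3 Discussion

These results answer the question of [3] for generic equations in a polynomial library. The states determine the forcing whenever they outnumber the hidden parameters, and also whenever the forcing is stepwise and sufficiently varied.

The term $Bz_t$ matters for interpretation, because freezing $v$ and freezing $u$ can give different bifurcation diagrams. Fixed steps remove this term. So do two runs known to share their forcing, since (2) then gives $B(z_t-z_t')=0$ and it suffices that these differences span $\mathbb R^m$.

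Several limitations remain. The true equation must lie in the library. Statements about almost every equation need not apply to a particular sparse one, for which the hypotheses of Theorem 1 must be checked. The length bounds concern discrete time and exact data. The algorithm needs more data than uniqueness does (its hypothesis requires at least 1140 samples in the planar cubic example), and its error constant may be large. We have not tested it numerically. The exact threshold for $d>n+1$ remains open, although our bounds fix it within a factor $n+1$.

## 4 Methods

### 4.1 Construction of regular equations

Algebraic sets are taken over $\mathbb C$. *Generic* means outside a proper algebraic subset, so a generic property holds at almost every real point. A set of points is *$j$-rich* if no nonzero polynomial of degree at most $j$ vanishes on it.

In Sections 4.1–4.5 we assume $d>n$. Put

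$$p=(f_1,\dots,f_{n+1}),\qquad F(z,u)=(z,p(z,u)),$$

and let $V$ be the Zariski closure of the image of $F$. Let $p_r$ be the part of $p$ of degree $r$ in $u$. Let $\Sigma$ be the set of $z$ for which $p_r(z,\cdot)$ has a nonzero root. Write $\bar p$ for the part of $p$ of total degree $k$, and define $\bar F,\bar\Sigma$ from it. We call $f$ *regular* if the following hold.

- **(R1)** $\Sigma$ has codimension at least two, and $\bar\Sigma\ne\mathbb C^m$.
- **(R2)** $F$ and $\bar F$ are generically one-to-one.
- **(R3)** If $r=k$, then every point $a$ outside a set of codimension two has at most one partner $a'\ne a$ with $F(a')=F(a)$. The map $F$ is an immersion at $a$ and at any such partner, and the two tangent hyperplanes differ.

For $z\notin\Sigma$ the map $p(z,\cdot)$ is proper. If $r=k$, then $p_r$ does not depend on $z$, so (R1) gives $\Sigma=\emptyset$ and $F$ is proper with finite fibres. If $r=1$, (R1) implies (R2).

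Sparse equations can be regular. Two nodes of a Kuramoto network obey $y^{(i)}=\omega_i+uz^{(i)}$, where $z^{(i)}$ is the node's sum of coupling sines. This is regular for $k=2$, $r=1$, since $\Sigma=\bar\Sigma=\{0\}\subset\mathbb C^2$.

We now show that a generic $f$ is regular. Suppose that a condition has codimension $c$ in $p$ at each point of a variety $X$. By the fibre dimension theorem [13], for generic $p$ it holds on a subset of dimension at most $\dim X-c$.

- The equation $p_r(z,u)=0$ imposes $n+1$ conditions at each point of $\mathbb C^m\times\mathbb P^{n-1}$. Thus $\dim\Sigma\le m-2$. The condition $(1,0,\dots,0)\notin\bar\Sigma$ is open and holds when $\bar p_i=(z^{(1)})^{k-r}(u^{(i)})^r$ for $i\le n$.
- For $u\neq u'$, the equation $p(z,u)=p(z,u')$ imposes $n+1$ conditions. Such pairs therefore form a set of dimension at most $m+n-1$. The same count applies to $\bar p$ when $z\ne0$. This gives (R2).
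- Let $r=k$. Values at three distinct points are independent, so triples with a common image have dimension at most $m+3n-2(n+1)=m+n-2$. The matrix $\partial_up$ loses rank in codimension two. Since $F$ has finite fibres, the partners of those points also lie in codimension two.
- At a pair with a common image, add $(z^{(1)}-z_0^{(1)})\ell(u)e$ to $p$. Here $z_0$ is the common value of $z$, the affine function $\ell$ vanishes at exactly one of the two points, and $e\in\mathbb C^{n+1}$. For suitable $e$ this moves one tangent hyperplane while fixing the other and both values. Equality of the hyperplanes is thus one further condition, which gives (R3).

### 4.2 Elimination of the forcing

Let $\operatorname{Res}$ be the resultant of $n+1$ polynomials $\sum_{|\beta|\le r}c_{i\beta}u^\beta$. We use its standard properties [14, Chapter 13]:

- it is irreducible;
- it vanishes exactly when the homogenized polynomials have a common projective root;
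- it has degree $r^n$ in the coefficients of each polynomial;
- it is homogeneous of weight $r^{n+1}$ when $c_{i\beta}$ has weight $r-|\beta|$.

With the weights $k-|\beta|$ it therefore has weight

$$E=r^n\big((n+1)k-nr\big).$$

We also need two classical facts about its gradient. The resultant vanishes on the linear space of systems with a given root $u$. At such a system, therefore,

$$\partial\operatorname{Res}/\partial c_{i\beta}=u^\beta\,\partial\operatorname{Res}/\partial c_{i0}. \tag{3}$$

Moreover, the gradient is nonzero if $u$ is the only projective root and the Jacobian at $u$ has rank $n$. Indeed, the smooth variety of pairs (system, root) projects properly onto $\{\operatorname{Res}=0\}$. Over such a system it has one point, where the projection is an immersion, so the hypersurface is smooth there.

Give $z$ weight 1 and $y$ weight $k$, and let the weight of a polynomial be the largest weight of its monomials. Using only the first $n+1$ entries of $y$, define

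$$P(z,y)=\operatorname{Res}\big(p(z,\cdot)-y\big).$$

Let $f$ be regular. For $z\notin\Sigma$ there are no roots at infinity, so $P(z,y)=0$ exactly when $y\in p(z,\mathbb C^n)$. By (R1), no component of $\{P=0\}$ lies over $\Sigma$. Hence $\{P=0\}=V$. By (R2) and (3), $\nabla_yP$ is nonzero at a generic point of $V$, so $P$ is irreducible.

The part of $P$ of weight $E$ is $\bar P=\operatorname{Res}(\bar p-y)$, and the same gradient criterion gives $\nabla_y\bar P\circ\bar F\not\equiv0$. Thus

$$\operatorname{wt}P=E,\qquad \deg\big(\partial_{y^{(i)}}P\circ F\big)=E-k\quad\text{for some }i. \tag{4}$$

Let $J$ consist of the variables $y^{(1)},\dots,y^{(n+1)}$, together with all the $z^{(j)}$ if $r=k$. For each $\zeta\in J$ and $l\le n$ there is a polynomial $H_{l\zeta}(z,y)$ with

$$u^{(l)}\,(\partial_\zeta P\circ F)=H_{l\zeta}\circ F,\qquad \operatorname{wt}H_{l\zeta}\le E+1-\operatorname{wt}\zeta. \tag{5}$$

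To obtain it, expand $\partial_\zeta P$ by the chain rule and use (3) to replace $\partial\operatorname{Res}/\partial c_{i\beta}$ by $\partial\operatorname{Res}/\partial c_{i,\beta+e_l}$. This raises the weight by one. The replacement is possible because only coefficients with $|\beta|<r$ depend on $\zeta\in J$.

We call the samples *nonsingular* if $\nabla_yP(z_t,y_t)\ne0$ for every $t$. By (5), each sample then has exactly one preimage under $F$.

Finally, every $q\in\mathcal L^{n+1}$, regular or not, satisfies $Q(z,q(z,v))\equiv0$ for some nonzero $Q$ of weight at most $E$. To see this, approximate $q$ by regular maps, normalize their polynomials $P$, and pass to a convergent subsequence.

### 4.3 Converse equivalence theorem

Let $f$ be regular. Let $q$ have $n+1$ components in $\mathcal L\otimes\mathbb C$, and put $G(z,v)=(z,q(z,v))$. First, we show that

$$\overline{\operatorname{im}G}=V\quad\Longrightarrow\quad q(z,v)=p(z,Av+Bz+c)\ \text{ with $A$ invertible}. \tag{6}$$

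By (R2), $F$ is birational onto $V$, so $q=p(z,h)$ for a rational map $h(z,v)$. Suppose $h$ has a pole along an irreducible hypersurface $\{\pi=0\}$, and let $s\ge1$ be the largest pole order among its components. Multiplying $q=p(z,h)$ by $\pi^{sr}$ gives $p_r(z,\pi^sh)=0$ on that hypersurface, where $\pi^sh$ is generically nonzero. The hypersurface then lies in $\Sigma\times\mathbb C^n$, contradicting (R1). Thus $h$ is polynomial.

We next compare degrees, as in [12]. Suppose $h$ has degree $s\ge2$ and leading form $h_s$. The part of $p(z,h)$ of degree $k+(s-1)r$ is $\bar p_r(z,h_s)$, which is nonzero by (R1). This contradicts $\deg q\le k$. Hence $h$ is affine, and $A$ is invertible because $\dim V=m+n$. This proves (6).

Now suppose that the points $(z_t,u_t)$ are $E$-rich. If $Q$ has weight at most $E$ and vanishes on the data, then $Q\circ F$ has degree at most $E$ and must vanish identically. So $P$ divides $Q$, and (4) gives

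$$\{Q:\ \operatorname{wt}Q\le E,\ Q(z_t,y_t)=0\text{ for all }t\}=\mathbb RP. \tag{7}$$

Take any explanation $(g,v)$, and set $q=(g_1,\dots,g_{n+1})$ and $W=\overline{\operatorname{im}G}$. The relation satisfied by $q$ vanishes on the data, so (7) gives $W\subseteq V$.

Suppose $W\ne V$. Then $\partial_vq$ has generic rank less than $n$. We can restrict $v$ to a real affine hyperplane without changing that rank, and hence without changing $W$. Write the restriction as $\tilde q(z,v^{(1)},\dots,v^{(n-1)})$. For each $e\in\mathbb R^{n+1}$, the relation satisfied by $\tilde q+v^{(n)}e$ vanishes on $W$ and on $W+(0,e)$. By (7) it is a nonzero multiple of $P$. Since $W$ projects onto $\mathbb C^m$ and $e$ is arbitrary, $P\equiv0$, a contradiction.

Thus $W=V$ and (6) applies. If the samples are nonsingular, uniqueness of preimages gives $u_t=Av_t+Bz_t+c$. The sample columns $(1,z,u)$ are independent, hence so are $(1,z,v)$, and $A,B,c$ must be real. After the substitution, each component of $g$ agrees with that of $f$ on the samples. No nonzero element of $\mathcal L$ vanishes on them, so the components agree identically. We have proved the following.

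**Theorem 1.** *Let $d>n$ and let $f$ be regular. If the samples are nonsingular and the points $(z_t,u_t)$ are $E$-rich, then every explanation is equivalent to $(f,u)$. In particular, no explanation uses fewer than $n$ driving variables.*

### 4.4 Null-space search for the driving variables

Let $\Lambda_j$ be the matrix whose columns are the monomials in $(z,y^{(1)},\dots,y^{(n+1)})$ of weight at most $j$, evaluated on the data.

1. Compute $P$, up to scale, from $\ker\Lambda_E$.
2. Compute the space $\mathcal N$ of all $w\in\mathbb R^T$ such that
$$\big(w_t\,\partial_\zeta P(z_t,y_t)\big)_{t}\in\operatorname{Col}\Lambda_{E+1-\operatorname{wt}\zeta}\quad\text{for every }\zeta\in J.$$
3. Take for $v$ an orthonormal basis of the part of $\mathcal N$ orthogonal to the columns $1,z$. Regress $y$ on the library in $(z,v)$.

Step 1 follows implicit regression [15] and the algebraic elimination of switching signals [16]. Step 2 adapts the classical use of the Jacobian and conductor ideals to normalize a variety [17].

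Assume the hypotheses of Theorem 1, with $(2E-1)$-rich points. Step 1 is justified by (7). Clearly $1,z\in\mathcal N$, and $u\in\mathcal N$ by (5).

Conversely, let $w\in\mathcal N$, and let $H_\zeta$ be the polynomials supplied by Step 2. For $\zeta,\zeta'\in J$, the polynomial $(H_\zeta\partial_{\zeta'}P-H_{\zeta'}\partial_\zeta P)\circ F$ has degree at most $2E-1$ and vanishes on the samples. It is therefore zero. Hence one rational function $\omega(z,u)$ satisfies

$$\omega\,(\partial_\zeta P\circ F)=H_\zeta\circ F\qquad(\zeta\in J). \tag{8}$$

We claim that $\omega$ is holomorphic outside a set of codimension two. For $r=1$ this follows from (8), because the gradient criterion gives $\nabla_yP\circ F\ne0$ whenever $z\notin\Sigma$.

For $r=k$, take $a$ as in (R3). Since $F$ is proper, near $F(a)$ the variety $V$ is either one smooth sheet or two transverse smooth sheets. In the first case $\nabla P(F(a))\ne0$, and (8) applies.

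In the second case write $P=\sigma_1\sigma_2$ locally, where $\{\sigma_1=0\}$ is the sheet parametrized near $a$. By (8) and continuity, the vector $H=(H_\zeta)$ is parallel to $\nabla\sigma_i$ on sheet $i$. These gradients are independent, so $H$ vanishes where the sheets meet. On the first sheet $H$ is therefore divisible by $\sigma_2$, while $\nabla P=\sigma_2\nabla\sigma_1$. Cancelling $\sigma_2$ in (8) proves the claim.

It follows that $\omega$ is a polynomial. By (4) and (8), its degree is at most one. Nonsingularity gives $w_t=\omega(z_t,u_t)$, so $\mathcal N=\operatorname{span}\{1,z,u\}$.

For perturbed data, compute each kernel and column space by a singular value decomposition truncated at its exact-data dimension. These dimensions are known: $\ker\Lambda_E$ is a line, $\Lambda_{E-k+1}$ is injective by (7), and $\dim\mathcal N=m+n+1$. Each subspace is then a spectral subspace of a symmetric matrix, belonging to a separated group of eigenvalues. Its projector depends smoothly on the data [18]. The final regression has full column rank for every exact orthonormal basis $v$, and these bases form a compact set. The regression is thus uniformly Lipschitz near them.

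**Theorem 2.** *Under the hypotheses of Theorem 1 with $(2E-1)$-rich points, Steps 1–3 return an explanation equivalent to $(f,u)$. For fixed $n$ and $k$, all matrices have size polynomial in $m,d,T$. There are $C,\eta_0>0$, depending on the exact data, such that a perturbation of size $\eta\le\eta_0$ leaves the output within $C\eta$ of an equivalent explanation.*

### 4.5 Length of a single trajectory

From now on $z_t=x_t$, $y_t=x_{t+1}$ and $m=d$.

**Nonsingularity.** Fix any forcing and any $t$. For generic $f$ the map $x_1\mapsto x_t$ is dominant, since its Jacobian is nonzero for $f(x,u)=x$. Also $\nabla_yP\circ F(\cdot,u_t)\not\equiv0$ for generic $f$, since this holds for a suitable translate in $u$ of any regular equation. The samples are therefore nonsingular for generic $(f,x_1)$.

**Prescribed forcing.** Suppose the record contains $\binom{d+j}{j}$ disjoint time intervals, on each of which the forcing values are $j$-rich. We show that the points $(x_t,u_t)$ are $j$-rich for generic $(f,x_1)$. One example suffices.

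Take $f=\operatorname{diag}(\tau^{w_i})x$ and $x_t=(\tau^{w_it})_i$, where $w_i=(j+1)^{i-1}$. The numbers $w\cdot\alpha$ with $|\alpha|\le j$ are distinct. Assign the intervals, in time order, to the exponents $\alpha$ in order of increasing $w\cdot\alpha$. Within interval $\alpha$, select rows that make $(u_t^\beta)_{|\beta|\le j-|\alpha|}$ square and invertible.

Expand the resulting minor of $(x_t^\alpha u_t^\beta)$ by groups of columns with equal $\alpha$. Giving the rows $I_\alpha$ to group $\alpha$ contributes a multiple of $\tau$ to the power $\sum_\alpha(w\cdot\alpha)\sum_{t\in I_\alpha}t$. By the rearrangement inequality, our assignment is the unique maximizer of this exponent. Its coefficient is nonzero, so the minor is nonzero for large $\tau$.

**Generic forcing.** We first show that $D$ transitions leave finitely many classes of explanations, and then remove the false ones. This two-stage pattern is familiar from algebraic compressed sensing [10]. The work here is to carry it out on dependent samples.

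Let $\Pi$ send $(f,x_1,u_1,\dots,u_D)$ to $(x_1,\dots,x_{D+1})$. The kernel of its differential is given by $\delta x_1=0$ and

$$\delta f(x_t,u_t)+\partial_uf(x_t,u_t)\,\delta u_t=0,\qquad t\le D. \tag{9}$$

It contains $(\delta f,\delta u_t)=(\partial_uf\,h,-h(x_t,u_t))$ for every affine $h$. We construct a point at which it contains nothing else.

Fix a regular $\varphi\in\mathcal L^d$ with first $n+1$ components $p$. Let $N$ be the vector of signed maximal minors of $\partial_up$. If $N\cdot\delta p\equiv0$ for some $\delta p\in\mathcal L^{n+1}$, then $\delta p=\partial_up\,h$ with $h$ rational. By (R1) or (R3), $\partial_up$ has rank $n$ outside codimension two, so $h$ is polynomial. By (R2), $\partial_u\bar p$ has generic rank $n$, so $k-1+\deg h\le k$ and $h$ is affine. Conversely, every affine $h$ gives such a $\delta p$. Hence

$$S=\{N\cdot\delta p:\ \delta p\in\mathcal L^{n+1}\}$$

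has dimension $(n+1)M-\gamma=D$.

Choose positive integer weights $w_1,\dots,w_{d+n}$ that separate the monomials occurring in $S$. Choose a basis of $S$ with leading weights $e_1<\dots<e_D$, and evaluate it at the points $a_t=(\tau^{w_it})_i$ for $t\le D$. By rearrangement, the determinant has a unique leading term, of degree $\sum_tte_t$ in $\tau$. Fix $\tau$ so large that this determinant and all $N(a_t)$ are nonzero.

Read $x_1$ and the $u_t$ from the points $a_t$, and take

$$f=\operatorname{diag}(\tau^{w_1},\dots,\tau^{w_d})\,x+\varepsilon\varphi .$$

As $\varepsilon\to0$, $(x_t,u_t)\to a_t$. For small $\varepsilon\ne0$, therefore, no nonzero element of $S$ vanishes on the samples, and $\partial_up$ has rank $n$ at each of them. Since $S\supseteq N_i\mathcal L$ for each $i$, no nonzero element of $\mathcal L$ vanishes on them either.

Multiplying the first $n+1$ rows of (9) by $N$ shows that $N\cdot\delta p$ vanishes on the samples, hence identically. After subtracting an affine direction we may assume $\delta p=0$. Then (9) gives $\delta u_t=0$, and in turn $\delta f=0$.

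Thus a generic complex fibre of $\Pi$ has pure dimension $\gamma$. By the fibre dimension theorem, each of its components contains a dense set of points $(g,v)$ with $g$ regular and the columns $(1,x,v)$ independent. The orbit of such a point under the complex substitutions (2) has dimension $\gamma$.

This orbit is also closed. Along a convergent sequence in it, independence of the columns bounds the inverse substitutions. Properness of $g(x,\cdot)$ for generic $x$ bounds the substitutions themselves. A subsequence therefore converges in the group. Each component is consequently one orbit, and the fibre consists of finitely many classes with regular representatives.

Put $\kappa=\lceil d/n\rceil$. Generically, the map from the next $\kappa$ forcing values to $x_{D+\kappa+1}$ is dominant, since it is a submersion for the shift register $f=(u,x^{(1)},\dots,x^{(d-n)})$. Let $P_g$ be the resultant polynomial of a representative $g$. If $P_g\circ F\not\equiv0$, transition $D+\kappa+1$ excludes that class for almost every continuation.

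Otherwise the two irreducible hypersurfaces coincide. Then (6) and the last paragraph of Section 4.3 show that any explanation of the whole record arising from this class is equivalent to $(f,u)$. The exceptional set is semialgebraic, hence measurable, and it is null by Fubini's theorem.

**Lower bound.** Near a generic real point, the explanations of $T$ transitions form a manifold of dimension at least $dM+nT-dT$, by the constant rank theorem. Each class has dimension at most $\gamma$. Combining these facts gives the following.

**Theorem 3.** *Let $d>n$, and observe one trajectory.*

*(a) If $T\ge D+\lceil d/n\rceil+1$, then for almost every $(f,x_1,u)$ all explanations are equivalent. This bound is smaller than $(n+1)M$.*

*(b) If $(d-n)T<dM-\gamma$, then for almost every $(f,x_1,u)$ there are uncountably many inequivalent explanations.*

*(c) Fix any forcing that is $j$-rich on each of $\binom{d+j}{j}$ disjoint time intervals. For almost every $(f,x_1)$, Theorem 1 applies if $j=E$, and Theorem 2 applies if $j=2E-1$. For $n=1$, each interval need only contain $j+1$ distinct forcing values.*

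### 4.6 Identification of stepwise forcing

Now $d,n\ge1$ are arbitrary. Call a window of $M$ consecutive times *well spread* if it splits into sets $I_\alpha$, $|\alpha|\le k$, such that:

- each matrix $(u_t^\beta)$, with $t\in I_\alpha$ and $|\beta|\le\min(r,k-|\alpha|)$, is square and invertible;
- the last time forms a set $I_{\alpha^*}$ with $|\alpha^*|=k$.

Label the window $1,\dots,M$, allowing the record to start earlier. Assume that $u_{M+2},\dots,u_T$ are $r$-rich.

Let $\Theta_u$ be the library matrix on the window. Its determinant is a nonzero polynomial in $x_1,\dots,x_M$, because $\prod_\alpha\prod_{t\in I_\alpha}x_t^\alpha$ has a nonzero coefficient. For the same reason, the cofactor of row $M$ and column $x^{\alpha^*}$ is nonzero.

Fix a candidate sequence $v$. Suppose it explains the record for a set of equations and initial states of positive measure. This set is semialgebraic, so it has interior. By interpolation, the map $(f,x_1)\mapsto(x_1,\dots,x_{M+1})$ is dominant. For generic $f$, so is the map from the initial state to $x_1$. Hence $v$ explains the record for all $(x_1,\dots,x_{M+1})$ in an open box, on which we may assume that the determinant and the cofactor are nonzero.

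On this box $\Theta_v$ is also invertible. Otherwise some row $t$ would be a combination of earlier rows, and $x_{t+1}$ would be determined by $x_1,\dots,x_t$.

Fix $x_1,\dots,x_M$ and vary $\xi=x_{M+1}$. Interpolation gives

$$f=f^0+\xi\,\ell,\qquad g=g^0+\xi\,\ell',$$

where $\ell,\ell'\in\mathcal L$ are the Lagrange functions of row $M$. The part $\lambda(x)$ of $\ell$ of degree $k$ in $x$ is nonzero, by the cofactor condition.

For $t\ge M+1$, the state $x_t$ is a polynomial in $\xi$. By induction it has degree $\delta_t$ and leading form $\xi\rho_t(\xi)$, where

$$\delta_{M+1}=1,\quad\rho_{M+1}=1,\qquad\delta_{t+1}=k\delta_t+1,\quad\rho_{t+1}=\lambda\rho_t^k .$$

A nonzero polynomial $a$ therefore satisfies $\deg_\xi a(x_t)=\delta_t\deg a$.

For $t\ge M+2$, component $i$ of $f(x_t,u_t)=g(x_t,v_t)$ is the polynomial identity

$$a(x_t)+\xi^{(i)}b(x_t)=0,$$

where $a=f_i^0(\cdot,u_t)-g_i^0(\cdot,v_t)$ and $b=\ell(\cdot,u_t)-\ell'(\cdot,v_t)$. If nonzero, the two terms have degrees congruent to $0$ and $1$ modulo $\delta_t\ge3$. They cannot cancel, so $a=b=0$ and

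$$f(\cdot,u_t)=g(\cdot,v_t)\qquad(t\ge M+2). \tag{10}$$

The equations $f$ for which some $g$ satisfies (10) form a linear subspace with interior, hence all of $\mathcal L^d$. Take $f_1=u^{(l)}(x^{(1)})^{k-1}$ and compare coefficients of $(x^{(1)})^{k-1}$. This gives $u_t=Av_t+c$ for $t\ge M+2$. Since these $u_t$ are $r$-rich, $A$ is invertible, and (10) forces $g(x,v)=f(x,Av+c)$.

At every time in the record we now have $f(x_t,u_t)=f(x_t,Av_t+c)$ on an open set of equations and initial states. This polynomial identity then holds for all of them. Taking $f_1=u^{(l)}$ gives $u_t=Av_t+c$ at every time. Any other candidate thus fits only on a null set, and a countable union of null sets is null.

**Theorem 4.** *Let $d,n\ge1$. Suppose the forcing has a well-spread window and that its values from the second step after that window onward are $r$-rich. Fix any countable family of candidate sequences, such as all walks with steps in $\{\pm1\}^n$. For almost every equation and initial state, every explanation with $v$ in this family satisfies (2) with $B=0$.*

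It remains to deduce the statement in Section 2.4. In the setting of [3], write $\Phi_t=\Phi_1+\nu_t\Delta\Phi$ with $\nu_t=\sum_{i<t}s_i$ and $\Delta\Phi\ne0$. This substitution maps the original library linearly onto the library with $n=1$, so "almost every equation" is preserved.

We must split the first $M-1$ times of the window into groups of sizes $k-|\alpha|+1$, $\alpha\ne\alpha^*$, with distinct levels in each group. By the Gale–Ryser theorem [19], this is possible if, for every $j$, the $j$ most frequent levels together occur at most $\sum_{\alpha\ne\alpha^*}\min(j,k-|\alpha|+1)$ times. This sum is at least $(M-1)\min(1,j/(k+1))$, so the multiplicity bound in Section 2.4 suffices. Finally, two scalar walks with unit steps are affinely related only if their sign sequences are equal or opposite.

## 5 Data and code availability

No data were generated and no code was run.
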